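\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkM}{\mathfrak M}
\newcommand{\calR}{\mathcal R}
\newcommand{\rmK}{\mathrm K}
\newcommand{\rmI}{\mathrm I}
\newcommand{\rmo}{\mathrm o}
\newcommand{\rme}{\mathrm e}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Contracted ideals of order two]{A short proof of the almost
Gorenstein property for Rees algebras of contracted ideals of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13H10, 13A30, 13D02}
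\keywords{almost Gorenstein graded ring, Rees algebra, contracted ideal,
Hilbert--Burch theorem}

\begin{abstract}
Goto, Matsuoka, Taniguchi, and Yoshida proved that a contracted ideal of
order at most two in a two-dimensional regular local ring with infinite
residue field is stable and has an almost Gorenstein graded Rees algebra.
We deduce both assertions from the Hilbert--Burch theorem, using a single
$2\times 3$ matrix built from the syzygies of the ideal. The proof does not
use integrally closed ideals, and it treats all contracted ideals of order
two at once. It also applies to some non-contracted ideals of arbitrarily
large order.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an $\m$-primary ideal in a regular local ring $(R,\m)$ of
dimension two whose residue field $k$ is infinite, and let
$\calR(I)=R[It]$ be its Rees algebra. The aim of this paper is to give a
short proof of the main theorem of S.~Goto, N.~Matsuoka, N.~Taniguchi, and
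K.-i.~Yoshida \cite{GMTY}, according to which $\calR(I)$ is an almost
Gorenstein graded ring whenever $I$ is contracted of order at most two. We
first review the notions involved and their origin.

Almost Gorenstein rings were introduced by V.~Barucci and R.~Fr\"oberg
\cite{BF} among analytically unramified local rings of dimension one. Goto,
Matsuoka, and T.~T.~Phuong \cite{GMP} extended the notion to all
one-dimensional Cohen--Macaulay local rings, and Goto, R.~Takahashi, and
Taniguchi \cite{GTT} carried it to higher dimension. We need only the graded
version.

\begin{defn}[\cite{GTT}]\label{def}
Let $A=\bigoplus_{n\ge0}A_n$ be a Cohen--Macaulay graded ring, where $A_0$
is a quotient of a Gorenstein local ring. Write $\fkM$ for its graded
maximal ideal and $\rmK_A$ for its graded canonical module, and put
$\mathrm a(A)=-\min\{n\mid[\rmK_A]_n\neq0\}$. One calls $A$ an
\emph{almost Gorenstein graded ring} if there is an exact sequence of graded
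$A$-modules
$$
0\to A\to\rmK_A(-\mathrm a(A))\to C\to0
$$
in which $C=0$, or else the minimal number of generators $\mu_A(C)$ equals
the multiplicity $\rme^0_\fkM(C)$.
\end{defn}

The \emph{order} $\rmo(I)$ is the largest $n$ with $I\subseteq\m^n$. The
ideal $I$ is \emph{contracted} if $IR[\m/x]\cap R=I$ for some
$x\in\m\setminus\m^2$, and \emph{stable} if $I^2=QI$ for a minimal reduction
$Q$ of $I$. Integrally closed ideals have both properties, and their Rees
algebras are almost Gorenstein graded rings by \cite{GMTY1}. In low order,
being contracted is already enough.

\begin{thm}[\cite{GMTY}]\label{main}
If $I$ is contracted and $\rmo(I)\le2$, then $I^2=QI$ for every minimal
reduction $Q$ of $I$, and $\calR(I)$ is an almost Gorenstein graded ring.
\end{thm}

The proof in \cite{GMTY}, the only earlier one known to us, derives the
stability of $I$ from that of its integral closure. It then studies a free
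resolution of $\calR(I)$, using theorems of Verma \cite{V} on maximal
embedding dimension, of Ulrich \cite{U} on canonical modules, and of
Mui\~nos and Planas-Vilanova \cite{MP} on defining equations. The argument
for order two ends in four cases, one of which rests on the theorem of
\cite{GMTY1} for integrally closed ideals.

We use none of these results for Theorem \ref{main}. Instead we write down a
Hilbert--Burch matrix of $\calR(I)$ at the start, before stability is known.
Its quadratic minor gives stability, and its first row gives the module $C$.
A general choice of one scalar puts that row in the required form for every
contracted ideal of order two, so the four cases disappear.

Two of the devices are borrowed. The quadratic minor is a Sylvester form, or
the determinant of a Jacobian dual. Such determinants are a standard source
of equations for Rees algebras, and unmixedness is a standard means of
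showing that no equation is missing; see \cite{Vas, MU}, and especially
\cite[Section 4]{HSV}, where a matrix of the same shape occurs for ideals
generated by three binary forms of equal degree. Reading the almost
Gorenstein property from one row of a presentation of the canonical module
is an idea of \cite[Theorem 7.8]{GTT}, used also in \cite{GMTY1} and in the
last of the four cases of \cite{GMTY}. Our contribution is Lemmas
\ref{normal} and \ref{delta}, which make these devices apply directly.

For completeness we also prove the companion result, which shows that the
bound on the order is sharp. Here the argument is essentially that of
\cite{GMTY}, and no novelty is claimed.

\begin{thm}[\cite{GMTY}]\label{sharp}
Let $\m=(x,y)$ and $I=(x^3,x^2y^\alpha,xy^\beta,y^n)$, where
$$
0<\alpha<\beta<n,\qquad n<\alpha+\beta,\qquad n+\alpha<2\beta,\qquad
\beta<2\alpha .
$$
Then $I$ is contracted of order $3$ and $I^2=(x^3,y^n)I$, yet $\calR(I)$
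fails to be an almost Gorenstein graded ring.
\end{thm}

Section 2 recalls two classical facts. Theorems \ref{main} and \ref{sharp}
are proved in Sections 3 and 4, which are independent of each other. Section
5 records what the proof of Theorem \ref{main} gives for non-contracted
ideals.

Throughout, $R$, $\m$, $k$, and $I$ are as in the first paragraph. We write
$\calR=\calR(I)$ and $\fkM=\m\calR+\calR_+$, and denote length by $\ell$.
The ideal generated by the $n\times n$ minors of a matrix $\varphi$ is
$\rmI_n(\varphi)$.

\section{Preliminaries}

Our main tool is the Hilbert--Burch theorem.

\begin{thm}[{\cite[Theorem 1.4.16]{BH}}]\label{HB}
Let $A$ be a Noetherian ring, $\fka$ an ideal of grade $2$, and $\varphi$ an
$(n+1)\times n$ matrix over $A$. There is an exact sequence
$$
0\to A^n\overset{\varphi}{\longrightarrow}A^{n+1}\to\fka\to0
$$
if and only if $\fka=\rmI_n(\varphi)$. In that case the map onto $\fka$ may
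be taken to be the row of signed maximal minors of $\varphi$.
\end{thm}

Contractedness enters only through the number of generators.

\begin{prop}[{\cite[Theorem 2.1]{HS}}]\label{mu}
The ideal $I$ is contracted if and only if $\mu_R(I)=\rmo(I)+1$.
\end{prop}

Theorem \ref{main} needs just the ``only if'' part, whose usual proof we
recall. A minimal free resolution of $I$ has the form
$0\to R^n\to R^{n+1}\to I\to0$, and Theorem \ref{HB} gives $n\le\rmo(I)$.
Moreover $(I:\m)/I\cong\Tor_2^R(R/I,k)\cong k^n$. Let $x$ be as in the
definition of a contracted ideal. If $r\in R$ and $rx\in I$, then
$r\m=rx\cdot(\m/x)\subseteq IR[\m/x]\cap R=I$; thus $I:x=I:\m$. The kernel
and cokernel of multiplication by $x$ on $R/I$ have equal length, and
$R/(x)$ is a discrete valuation ring. Hence
$n=\ell(R/(I+(x)))\ge\rmo(I)$.

\section{Proof of Theorem \ref{main}}

Let $I$ be contracted. If $\rmo(I)=1$, then $I=(a,b)$ is a parameter ideal
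by Proposition \ref{mu}. It is its own unique minimal reduction, and
$\calR\cong R[T_1,T_2]/(bT_1-aT_2)$ is Gorenstein, so the theorem holds with
$C=0$.

Assume from now on that $\rmo(I)=2$. Then $I$ is minimally generated by
three elements $a_1,a_2,a_3$, with a minimal free resolution
$$
0\to R^2\overset{\varphi}{\longrightarrow}R^3
\xrightarrow{(a_1\ a_2\ a_3)}I\to0 .
$$
Let $S=R[T_1,T_2,T_3]$ with $\deg T_j=1$, and let $P$ be the kernel of the
map $S\to\calR$ with $T_j\mapsto a_jt$. It is a prime ideal of height $2$,
and $P\cap R=0$. Put
$$
(F_1\ \ F_2)=(T_1\ \ T_2\ \ T_3)\,\varphi ,
$$
so that $F_1,F_2\in P$ and $S/(F_1,F_2)$ is the symmetric algebra of $I$.
Let $J=\rmI_1(\varphi)\subseteq\m$ be the ideal generated by the
coefficients of $F_1$ and $F_2$. By Theorem \ref{HB} we have
$I=\rmI_2(\varphi)\subseteq J^2$. Hence $J$ is $\m$-primary, and
$I\not\subseteq\m^3$ implies
\begin{equation}\tag{$*$}
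J\not\subseteq\m^2\qquad\text{and}\qquad I\not\subseteq\m J^2 .
\end{equation}

\begin{lem}\label{normal}
There are generators $f,g$ of $J$ with $f\notin\m^2$, an $R$-basis
$X_1,X_2,X_3$ of $S_1$, and linear forms $Y_1,Y_2\in S_1$ such that
$$
F_i=gX_i-fY_i\qquad(i=1,2).
$$
\end{lem}

\begin{proof}
Take $f\in J\setminus\m^2$. As $R/(f)$ is a discrete valuation ring,
$J=(f,g)$ for some $g$, and we can write $F_i=gX_i-fY_i$ with
$X_i,Y_i\in S_1$. It remains to make $X_1,X_2$ part of a basis.

By $(*)$, after renumbering the $a_j$, the minor given by the first two rows
of $\varphi$ lies outside $\m J^2$. This minor is $\det(gA-fB)$, where $A$
and $B$ are the $2\times2$ matrices of coefficients of $T_1,T_2$ in
$X_1,X_2$ and in $Y_1,Y_2$. Therefore the quadratic form $\det(UA-VB)$ in
the indeterminates $U,V$ has a unit coefficient. So, for $\lambda\in R$, the
condition $\det(A-\lambda B)\in\m$ holds for at most two classes of
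$\lambda$ modulo $\m$. The condition $f-\lambda g\in\m^2$ holds for at most
one class. Choose $\lambda$ outside these classes. Then
$$
F_i=g(X_i-\lambda Y_i)-(f-\lambda g)Y_i ,
$$
and it suffices to replace $f$ by $f-\lambda g$ and $X_i$ by
$X_i-\lambda Y_i$, and to put $X_3=T_3$.
\end{proof}

Thus $S=R[X_1,X_2,X_3]$. We set
$$
\mathbb M=\begin{pmatrix}f&X_1&X_2\\ g&Y_1&Y_2\end{pmatrix},\qquad
\Delta=X_1Y_2-X_2Y_1 ,
$$
so that $\rmI_2(\mathbb M)=(F_1,F_2,\Delta)$.

\begin{lem}\label{delta}
$\Delta\notin\m S$.
\end{lem}

\begin{proof}
Otherwise $X_1Y_2=X_2Y_1$ in $k[X_1,X_2,X_3]$, so there is $c\in R$ with
$Y_i\equiv cX_i$ modulo $\m S$ for $i=1,2$. Then $F_i\equiv(g-cf)X_i$ modulo
$\m JS$. Since the coefficients of the $F_i$ generate $J$, Nakayama's lemma
gives $J=(g-cf)$. But $J$ has height $2$.
\end{proof}

\begin{prop}\label{res}
We have $P=\rmI_2(\mathbb M)$, and $\calR$ has the graded free resolution
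$$
0\to S(-2)^2\xrightarrow{\ {}^t\mathbb M\ }S(-2)\oplus S(-1)^2
\xrightarrow{(\Delta\ \ F_2\ \ -F_1)}S\to\calR\to0 .
$$
In particular $\calR$ is Cohen--Macaulay.
\end{prop}

\begin{proof}
Put $\fka=\rmI_2(\mathbb M)$. Since $f\Delta=X_2F_1-X_1F_2\in P$ and
$f\notin P$, we have $\fka\subseteq P$. Inverting any nonzero element of
$\m$ turns $I$ into the unit ideal, whose symmetric and Rees algebras
coincide. Hence every prime in $\Supp_S(P/\fka)$ contains $\m S$. It also
contains $\Delta$, so its height is at least $3$ by Lemma \ref{delta}.

A prime containing $\fka$ either contains $P$ or lies in $\Supp_S(P/\fka)$.
Thus $\fka$ has height $2$, and by Theorem \ref{HB} the displayed complex
resolves $S/\fka$. As $S$ is regular, the Auslander--Buchsbaum formula shows
that $S/\fka$ is Cohen--Macaulay and that all its associated primes have
height $2$. Its submodule $P/\fka$ therefore has no associated prime, and
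$P=\fka$.
\end{proof}

Both assertions of the theorem can now be read from $\mathbb M$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q=(a,b)$ be a minimal reduction of $I$. By Proposition \ref{res}, the
Artinian ring $\calR/(\m,at,bt)\calR$ is the quotient of $k[X_1,X_2,X_3]$ by
two linear forms and the quadric $\Delta$, so it is isomorphic to
$k[X]/(X^2)$ as a graded ring. Its component of degree two,
$I^2/(QI+\m I^2)$, is thus zero. By Nakayama's lemma $I^2=QI$.

Next, $\rmK_\calR=\Ext^2_S(\calR,S(-3))$, so dualizing the resolution gives
the presentation
$$
S\oplus S(-1)^2\overset{\mathbb M}{\longrightarrow}S^2\to\rmK_\calR(1)\to0 .
$$
Hence $\rmK_\calR(1)$ is generated by the images $e_1,e_2$ of the standard
basis, which have degree $0$, and $\mathrm a(\calR)=-1$. Factoring out $e_2$
deletes the second row of $\mathbb M$:
$$
C:=\rmK_\calR(1)/\calR e_2\ \cong\ S/(f,X_1,X_2)\ \cong\ (R/(f))[X_3].
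$$
Since $f\notin\m^2$, this ring is regular, and so
$\mu_\calR(C)=\rme^0_\fkM(C)=1$. Finally, the canonical module of the domain
$\calR$ is torsion-free, whereas $C$ is not. Thus $e_2\neq0$, and
$$
0\to\calR\xrightarrow{1\mapsto e_2}\rmK_\calR(1)\to C\to0
$$
is exact, as Definition \ref{def} requires.
\end{proof}

\begin{ex}
For $\m=(x,y)$ and $I=(x^2,xy^4,y^5)$ one can take
$$
\mathbb M=\begin{pmatrix}y&T_2&T_3\\ x&y^3T_1&T_2\end{pmatrix}.
$$
Then $\Delta=T_2^2-y^3T_1T_3$ and $C\cong(R/(y))[T_1]$.
\end{ex}

\section{Proof of Theorem \ref{sharp}}

Put $p=\alpha$, $q=\beta-\alpha$, and $r=n-\beta$. The hypotheses say that
$p>q>r>0$. Write $I=Q+(u,v)$, where $Q=(x^3,y^n)$, $u=x^2y^p$, and
$v=xy^{p+q}$. Ideals generated by monomials in $x,y$ can be handled as in a
polynomial ring. We have $\rmo(I)=3$ and $\mu_R(I)=4$, so $I$ is contracted
by Proposition \ref{mu}. The identities
$$
u^2=y^{p-q}x^3v,\qquad uv=y^{p-r}x^3y^n,\qquad v^2=y^{q-r}y^nu
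$$
give $I^2=QI$. Let
$$
L=Q:I=(x,y^{q+r})\cap(x^2,y^r)=(x^2,xy^r,y^{q+r}).
$$
We recall the following formula of \cite{U}, with the proof given in
\cite{GMTY1}.

\begin{lem}\label{can}
$\rmK_\calR(1)\cong L\calR$ and $IL=QL$.
\end{lem}

\begin{proof}
The hypersurface $A=R[Qt]$ has $\rmK_A(1)\cong A$, and $\calR=A+ItA$ is a
finite birational extension of it. Hence
$\rmK_\calR(1)\cong\Hom_A(\calR,A)$ is the conductor $A:_AIt$. In degree $i$
the conductor is $Q^i\cap(Q^{i+1}:I)$, which equals $LQ^i$ because
$Q^i/Q^{i+1}$ is free over $R/Q$. So the conductor is $LA$. As it is an
ideal of $\calR$, we get $LA=L\calR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The ideals
\begin{align*}
\m L&=(x^3,\ x^2y,\ xy^{r+1},\ y^{q+r+1}),\\
IL&=(x^5,\ x^4y^r,\ x^3y^{q+r},\ x^2y^n,\ xy^{n+r},\ y^{n+q+r})
\end{align*}
are minimally generated as shown. So $\ell(L/\m^2L)=3+4=7$ and
$\ell(IL/\m IL)=6$. From $p>q>r$ we get
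$$
(u,v)L=(x^4y^p,\ x^3y^{p+r},\ x^2y^n,\ xy^{n+q})\subseteq(x^2y^n)+\m IL .
$$
Hence, for every $h\in L$, the image of $Ih$ in $IL/\m IL$ lies in the span
of $x^3h$, $y^nh$, and $x^2y^n$, and has length at most $3$.

Suppose that $\calR$ is an almost Gorenstein graded ring. By Lemma \ref{can}
there is $0\neq h\in L$ such that $C=L\calR/h\calR$, a Cohen--Macaulay
module of dimension two, has $\rme^0_\fkM(C)=\mu_\calR(C)$. As $k$ is
infinite, $\rme^0_\fkM(C)=\ell(C_\fkM/(\xi,\eta)C_\fkM)$ for some
$\xi,\eta\in\fkM$. Then $\fkM C_\fkM=(\xi,\eta)C_\fkM$, and therefore
$$
3\mu_\calR(C)\ \ge\ \ell(C/\fkM^2C)
=\ell\bigl(L/(\m^2L+(h))\bigr)+\ell\bigl(IL/(\m IL+Ih)\bigr).
$$
If $h\notin\m L$, the left side is $6$, while the right side is at least
$(7-3)+(6-3)=7$ because $\ell(R/\m^2)=3$. If $h\in\m L$, the left side is
$9$ and the right side is at least $(7-1)+6=12$. Both are impossible.
\end{proof}

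\section{An extension to non-contracted ideals}

In the order two case of Section 3, the hypotheses on $I$ served only to
give $\mu_R(I)=3$ and the conditions $(*)$. The same proof therefore
establishes the following.

\begin{thm}\label{ext}
Suppose that $\mu_R(I)=3$, and let $J$ be the ideal generated by the entries
of a minimal presentation matrix of $I$. If $J\not\subseteq\m^2$ and
$I\not\subseteq\m J^2$, then $I$ is stable and $\calR(I)$ is an almost
Gorenstein graded ring.
\end{thm}

\begin{ex}
Let $\m=(x,y)$ and $I=(x^{m+1},x^my^\alpha,y^{2\alpha})$ with
$m,\alpha\ge2$. Its order is $\min\{m+1,2\alpha\}\ge3$, so it is not
contracted. Here $F_1=y^\alpha T_1-xT_2$ and $F_2=y^\alpha T_2-x^mT_3$.
Thus $J=(x,y^\alpha)$ and $y^{2\alpha}\notin\m J^2$, and Theorem \ref{ext}
applies. For $m=2$ this is the affirmative result of
\cite[Section 5]{GMTY}.
\end{ex}

\end{document}
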